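\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{natbib}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\Proof}{\noindent {\bf Proof: }\ }
\newcommand{\real}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\vr}[1]{\boldsymbol{#1}}
\newcommand{\scrg}{\mathscr{G}}

\title{A short proof of strong consistency for finite mixtures of location-scale distributions
when the ratios of the scale parameters are penalized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The likelihood of a finite location-scale mixture is unbounded.
Tanaka proved that penalizing the smallest ratio of the scale parameters yields a strongly consistent estimator.
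We give a short, self-contained proof of his theorem under weaker assumptions.
After the observation nearest to each location parameter is set aside,
the rest of the likelihood has an envelope that is controlled by a single moment calculation.
The same estimate proves consistency when the scale parameters themselves are penalized.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of \citet{T2009},
on the strong consistency of penalized maximum likelihood estimation in finite mixtures of univariate location-scale distributions.
The proof also yields his second theorem and his answer to a question of \citet{H1985}.

Some penalty or constraint is needed in these models \citep{D1969}.
In a normal mixture, center one component at an observation and let its scale shrink while the other parameters stay fixed.
One factor of the likelihood diverges, and the others stay away from zero.

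One remedy is to confine the parameter to a compact set \citep{R1981}.
Another is to penalize small variances, as \citet{CRI2003} and \citet{CTZ2008} did for normal mixtures.
A third, due to \citet{H1985}, is to require that every ratio of two scale parameters be at least a constant $b$.
Hathaway asked whether $b$ may tend to zero with the sample size $n$, and how fast.
For normal mixtures, \citet{TCZ2007} allowed $\log(1/b)$ to be of order $(\log n)^2$.
For general location-scale mixtures, \citet{T2009} allowed $b=\exp(-n^{d})$ with $0<d<1$,
as a special case of a theorem on penalties.

Tanaka's proof starts from the consistency theorem of \citet{TT2006} for scales bounded below by $\exp(-n^{d})$.
It treats smaller scales by bounding the sample extremes, counting the observations in short intervals,
sorting the components into five classes, and estimating six terms of the log likelihood.
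For normal mixtures, the shortest argument we know is that of \citet{C2017}, which streamlines \citet{CTZ2008};
see also \citet{CT2009}.
That approach also counts observations in short intervals,
and it treats separately the regions where all, some, or none of the variances are small.
\citet{LLLP2019} give a short counting argument for location-scale mixtures with a common scale.
These results do not contain Tanaka's theorem.

Our proof needs no counting, no bound on the extremes, and no sieve.
If $X_j$ is the observation nearest to $\mu$, then
\[
 |X_i-\mu|\ge \tfrac12|X_i-X_j| \qquad\text{for every } i .
\]
Hence, at all observations but one, a narrow component is dominated by a small multiple of $|X_i-X_j|^{-\beta}$,
where $\beta$ is the tail exponent.
This bound no longer involves $\mu$, and a small power of it is locally integrable.
For $M$ components there are only $\binom nM$ ways to choose the exceptional observations,
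a factor that is harmless against an exponentially small moment of the likelihood ratio.

Several ingredients are borrowed.
The finite cover by local envelopes is from \citet{W1949}.
The compactification by subprobability densities is from \citet{KW1956},
who, like \citet{H1985}, handle small scales by taking several observations together.
Fractional moments of likelihood ratios go back at least to \citet{C1952}.
The idea that the penalty has to pay for only $M$ observations is Tanaka's.
\citet{PW2015} omit the observation nearest to a location parameter in order to define an estimator for unbounded densities,
and \citet{SK2012} delete the largest likelihood terms to select roots in normal mixtures.
Our contribution is the envelope built from the omitted observations (Lemma~\ref{lem:nearest}),
which lets one Wald argument cover all scales at once.
No result from these papers is used in the proofs.

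Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} states the theorems and compares their hypotheses with Tanaka's.
The proofs are in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} closes with two remarks.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Fix $M\ge1$ and probability densities $f_m(\,\cdot\,;0,1)$, $1\le m\le M$, on $\real$. Put
\[
 f_m(x;\mu,\sigma)\equiv\frac1\sigma f_m\Bigl(\frac{x-\mu}{\sigma};0,1\Bigr),
 \qquad
 f(x;\theta)\equiv\sum_{m=1}^M\alpha_m f_m(x;\mu_m,\sigma_m).
\]
The parameter $\theta=(\alpha_m,\mu_m,\sigma_m)_{m=1}^M$ ranges over
$\Theta\equiv\Delta\times(\real\times(0,\infty))^M$, where $\Delta$ is the simplex of mixing weights.
We write $\scrg_k$ for the set of densities that agree almost everywhere with a mixture having at most $k$ nonzero weights.

The observations $X_1,X_2,\dots$ are independent with density $f_0\equiv f(\,\cdot\,;\theta_0)$,
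and $E_0$ denotes expectation under their law.
The likelihood of $\vr X=(X_1,\dots,X_n)$ is $l(\theta;\vr X)\equiv\prod_{i=1}^n f(X_i;\theta)$.
The smallest and largest scales of $\theta$ are $\sigma_{(1)}$ and $\sigma_{(M)}$.
Both kinds of penalty will be compared with
\[
 q(\theta)\equiv\frac{\sigma_{(1)}}{\min\{1,\sigma_{(M)}\}}
 =\max\Bigl\{\sigma_{(1)},\ \frac{\sigma_{(1)}}{\sigma_{(M)}}\Bigr\}.
\]

\subsection{Regularity conditions}

We make two assumptions on the model.

\begin{assumption}\label{as:cont}
For each $\theta\in\Theta$ there is a null set of $x$ outside which $f(x;\,\cdot\,)$ is continuous at $\theta$.
\end{assumption}

\begin{assumption}\label{as:tail}
For some $v_0,v_1>0$ and $\beta>1$, we have
$f_m(x;0,1)\le\min\{v_0,\ v_1|x|^{-\beta}\}$ for all $x$ and $m$.
\end{assumption}

These are Assumptions~2 and~4 of \citet{T2009}; we use the numbering of the arXiv version,
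and apply his Assumption~2 to a compact neighborhood of $\theta$.
We do not impose his measurability and integrability conditions (Assumptions~1 and~3),
or the condition $\beta>2$ (Assumption~5) that he requires for penalties on ratios.

By taking $\alpha_m=1$, we see that Assumption~\ref{as:cont} also holds for each component separately.
Assumption~\ref{as:tail} gives
\begin{equation}\label{eq:tail}
 f_m(x;\mu,\sigma)\le\min\bigl\{v_0/\sigma,\ v_1\sigma^{\beta-1}|x-\mu|^{-\beta}\bigr\}.
\end{equation}

\subsection{Strong consistency}

Let $\dist$ be any metric that induces the usual topology on $\Theta$.
The distance between two sets is the infimum of the distances between their points.
Let $\Theta(\theta)$ be the set of parameters whose density equals $f(\,\cdot\,;\theta)$ almost everywhere,
and put $\Theta_0\equiv\Theta(\theta_0)$.
As in \citet{R1981} and \citet{T2009}, parameters with the same density are not distinguished.

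\begin{definition}
We call $\hat\theta_n$ strongly consistent if $\dist(\Theta(\hat\theta_n),\Theta_0)\to0$ almost surely.
\end{definition}

We shall prove that $\dist(\hat\theta_n,\Theta_0)\to0$ almost surely, which implies this.

\section{Main results}
\label{sec:main}

\subsection{Consistency when the ratios of the scale parameters are penalized}

Given functions $\bar r_n$ on $(0,1]$, define
\[
 r_n(\theta)\equiv\bar r_n(\sigma_{(1)}/\sigma_{(M)}),
 \qquad
 g_n(\theta;\vr X)\equiv l(\theta;\vr X)\,r_n(\theta).
\]
Let $\hat\theta_{g_n}$ be a maximizer of $g_n$.
Since the supremum need not be attained, we allow more generally any estimator with
$g_n(\hat\theta_{g_n};\vr X)\ge a\,g_n(\theta_0;\vr X)$ for a fixed $a>0$ and all large $n$.

\begin{assumption}\label{as:ratio}
There is a sequence $\epsilon_n\to0$ such that, for all large $n$,
\[
 0\le\bar r_n(y)\le e^{n\epsilon_n}y^M\quad(0<y\le1),
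 \qquad r_n(\theta_0)\ge e^{-n\epsilon_n}.
\]
\end{assumption}

Tanaka's Assumptions~6 and~7 require
$0\le\bar r_n(y)\le\min\{\bar R,\ \bar r\,y^{M+\delta}\exp(n^{\tilde d})\}$ with $\delta>0$ and $0\le\tilde d<1$,
and $r_n\ge r_{\Theta_0}>0$ on $\Theta_0$ for large $n$.
They imply Assumption~\ref{as:ratio} with $n\epsilon_n=n^{\tilde d}+|\log\bar r|+|\log r_{\Theta_0}|$.
His Assumption~8, which links the penalty to the size of $\sigma_{(M)}$, is not needed.
The following theorem therefore contains his Theorem~1.

\begin{thm}\label{thm:ratio}
Under Assumptions~\ref{as:cont}, \ref{as:tail} and~\ref{as:ratio}, if $f_0\in\scrg_M\setminus\scrg_{M-1}$,
then $\hat\theta_{g_n}$ is strongly consistent.
\end{thm}

Now let $0<b_n\to0$, and let $\bar r_n$ be the indicator of $\{y\ge b_n\}$.
Then $\bar r_n(y)\le b_n^{-M}y^M$, and $r_n(\theta_0)=1$ for large $n$.
This gives the answer to Hathaway's question, with a wider range of rates than $\exp(-n^{d})$.

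\begin{cor}\label{cor:ratio}
Let Assumptions~\ref{as:cont} and~\ref{as:tail} hold, and let $f_0\in\scrg_M\setminus\scrg_{M-1}$.
If $b_n\to0$ and $\log b_n=o(n)$, then the maximum likelihood estimator under the constraint
$\sigma_{(1)}/\sigma_{(M)}\ge b_n$ is strongly consistent.
\end{cor}

\subsection{Consistency when the scale parameters themselves are penalized}

Given functions $\bar s_n$ on $(0,\infty)$, define
\[
 s_n(\theta)\equiv\prod_{m=1}^M\bar s_n(\sigma_m),
 \qquad
 h_n(\theta;\vr X)\equiv l(\theta;\vr X)\,s_n(\theta).
\]
The estimator $\hat\theta_{h_n}$ is defined from $h_n$ as $\hat\theta_{g_n}$ was from $g_n$.

\begin{assumption}\label{as:scale}
There is a sequence $\epsilon_n\to0$ such that, for all large $n$,
\[
 0\le\bar s_n(y)\le e^{n\epsilon_n}\min\{1,y^M\}\quad(y>0),
 \qquad s_n(\theta_0)\ge e^{-n\epsilon_n}.
\]
\end{assumption}

\begin{thm}\label{thm:scale}
Under Assumptions~\ref{as:cont}, \ref{as:tail} and~\ref{as:scale}, if $f_0\in\scrg_M\setminus\scrg_{M-1}$,
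then $\hat\theta_{h_n}$ is strongly consistent.
\end{thm}

Tanaka's Assumptions~9--11 require $0\le\bar s_n(y)\le\min\{\bar S,\ \bar s\,y^M\exp(n^d)\}$ with $0\le d<1$,
and a positive lower bound for $s_n$ on $\Theta_0$ for large $n$.
Thus Theorem~\ref{thm:scale} contains his Theorem~2.
With $\bar s_n$ the indicator of $\{y\ge c_0\exp(-n^d)\}$, $0<d<1$, it also gives the theorem of \citet{TT2006}.

\section{Proofs}
\label{sec:proofs}

Assumptions~\ref{as:cont} and~\ref{as:tail} are in force throughout.
We discard the null event on which two observations coincide or some $f_0(X_i)$ vanishes.

\subsection{Some lemmas}

The first lemma is deterministic. For $0<\eta\le1$ and $J\subset\{1,\dots,n\}$, let
\[
 f^{\eta}(x;\theta)\equiv\sum_{m:\,\sigma_m>\eta}\alpha_m f_m(x;\mu_m,\sigma_m),
 \qquad
 H_J(x)\equiv2^\beta v_1\sum_{j\in J}|x-X_j|^{-\beta}.
\]

\begin{lem}\label{lem:nearest}
Let $0<\eta\le1$ and $(\beta-1)(n-M)\ge M$. For every $\theta\in\Theta$ there is a set $J$ of $M$ indices such that
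\begin{equation}\label{eq:nearest}
 q(\theta)^M\,l(\theta;\vr X)\le
 \Bigl(\frac{v_0}{\eta}\Bigr)^M\prod_{i\notin J}\bigl\{f^{\eta}(X_i;\theta)+\eta^{\beta-1}H_J(X_i)\bigr\}.
\end{equation}
\end{lem}

\Proof
Choose $J$ of size $M$ so that it contains, for each $m$, the index of an observation nearest to $\mu_m$.
If $X_j$ is nearest to $\mu_m$, then $|X_i-X_j|\le2|X_i-\mu_m|$. So \eqref{eq:tail} gives
\[
 f_m(X_i;\mu_m,\sigma_m)\le\sigma_m^{\beta-1}H_J(X_i)\qquad(i\notin J).
\]
Put $t=\min\{1,\sigma_{(M)}/\eta\}$.
The components omitted from $f^\eta$ have $\sigma_m\le t\eta$, and $f^\eta=0$ if $t<1$. Hence
\[
 f(X_i;\theta)\le t^{\beta-1}\bigl\{f^{\eta}(X_i;\theta)+\eta^{\beta-1}H_J(X_i)\bigr\}\qquad(i\notin J).
\]
For $j\in J$, use $f(X_j;\theta)\le v_0/\sigma_{(1)}$.
Multiplying the $n$ bounds gives \eqref{eq:nearest}, because
$t^{(\beta-1)(n-M)}\le t^M$ and $t/\sigma_{(1)}\le1/(\eta\,q(\theta))$.
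\qed

\medskip
Next we make the right side of \eqref{eq:nearest} locally free of $\theta$.
Fix $0<p<\min\{1/\beta,\ 1-1/\beta\}$ and put $w\equiv f_0^{1-p}$.
Since $f_0$ is bounded and $O(|x|^{-\beta})$, and $\beta(1-p)>1$, the function $w$ is bounded and integrable.
Since $\beta p<1$, splitting the integral at $|x-y|=1$ gives
\begin{equation}\label{eq:K}
 K\equiv\sup_{y\in\real}\int|x-y|^{-\beta p}\,w(x)\rmd x
 \le\frac{2\sup w}{1-\beta p}+\int w<\infty .
\end{equation}

The set $\Theta$ is open and dense in the compact metrizable space
\[
 \bar\Theta\equiv\Delta\times([-\infty,\infty]\times[0,\infty])^M .
\]
For $\theta^*\in\bar\Theta$, define the subprobability density $f(\,\cdot\,;\theta^*)$
by dropping the components with $(\mu_m^*,\sigma_m^*)\notin\real\times(0,\infty)$.
The notation $f(\,\cdot\,;\theta^*)\ne f_0$ means that the two functions differ on a set of positive measure.

\begin{lem}\label{lem:envelope}
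Let $\theta^*\in\bar\Theta$ and $f(\,\cdot\,;\theta^*)\ne f_0$.
There are an open neighborhood $W$ of $\theta^*$, a measurable function $u\ge0$, and constants $\eta\in(0,1]$ and $\rho\in(0,1)$
such that $f^\eta(\,\cdot\,;\theta)\le u$ for all $\theta\in W\cap\Theta$, and
\begin{equation}\label{eq:rho}
 \int\bigl\{u(x)+\eta^{\beta-1}H_J(x)\bigr\}^p\,w(x)\rmd x\le\rho
\end{equation}
for $|J|=M$, whatever the values of $X_j$, $j\in J$.
\end{lem}

\Proof
Let $D=\{m:\sigma_m^*=0\}$. Take a decreasing base $(W_k)$ of open neighborhoods of $\theta^*$ such that
$\sigma_m<1/k$ on $W_k$ for $m\in D$, and $\sigma_m$ is bounded away from zero on $W_1$ for $m\notin D$. Put
\[
 u_k(x)=\sup_{\theta\in W_k\cap\Theta}\ \sum_{m\notin D}\alpha_m f_m(x;\mu_m,\sigma_m).
\]
Then $f^{1/k}(\,\cdot\,;\theta)\le u_k$ on $W_k\cap\Theta$, and the $u_k$ are uniformly bounded by \eqref{eq:tail}.
Each set $\{u_k>s\}$ is open, since a small shift of $x$ can be matched by the same shift of all the locations within $W_k$.
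So $u_k$ is measurable.

Let $\theta\to\theta^*$ and $m\notin D$.
If $\sigma_m^*=\infty$, the $m$-th component tends to zero by the first bound in \eqref{eq:tail}.
If $\sigma_m^*<\infty$ and $|\mu_m^*|=\infty$, it tends to zero by the second.
Otherwise Assumption~\ref{as:cont} applies.
Hence $u_k\to f(\,\cdot\,;\theta^*)$ almost everywhere.

By $(y+z)^p\le y^p+z^p$ and \eqref{eq:K}, the integral in \eqref{eq:rho} with $u=u_k$ and $\eta=1/k$ is at most
\[
 \rho_k\equiv\int u_k^p\,w+MK\bigl(2^\beta v_1k^{1-\beta}\bigr)^p .
\]
Dominated convergence and the weighted arithmetic-geometric mean inequality give
\[
 \lim_{k\to\infty}\rho_k=\int f(x;\theta^*)^p f_0(x)^{1-p}\rmd x
 <\int\bigl\{p\,f(x;\theta^*)+(1-p)f_0(x)\bigr\}\rmd x\le1 ,
\]
where the first inequality is strict because $f(\,\cdot\,;\theta^*)\ne f_0$.
Any large $k$ will do.
\qed

\medskip
The last lemma is the only probabilistic step.

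\begin{lem}\label{lem:moment}
Let $F\subset\bar\Theta$ be compact, with $f(\,\cdot\,;\theta^*)\ne f_0$ for all $\theta^*\in F$.
Then for some $c>0$,
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}e^{cn}\sup_{\theta\in F\cap\Theta}
 \frac{q(\theta)^M\,l(\theta;\vr X)}{l(\theta_0;\vr X)}=0,\quad a.s.
\end{equation}
\end{lem}

\Proof
Finitely many of the neighborhoods given by Lemma~\ref{lem:envelope} cover $F$.
It is therefore enough to prove \eqref{eq:main} with $F$ replaced by one such $W$, with its $u$, $\eta$ and $\rho$.
By Lemma~\ref{lem:nearest}, for large $n$ the $p$-th power of the supremum is at most $(v_0/\eta)^{Mp}Z_n$, where
\[
 Z_n\equiv\prod_{i=1}^n f_0(X_i)^{-p}\sum_{|J|=M}\ \prod_{i\notin J}\bigl\{u(X_i)+\eta^{\beta-1}H_J(X_i)\bigr\}^p .
\]
The first product turns the joint density $\prod_i f_0(x_i)$ into $\prod_i w(x_i)$.
In the term indexed by $J$, integrate first over the $x_i$ with $i\notin J$, using \eqref{eq:rho}, and then over the $x_j$ with $j\in J$.
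This gives
\[
 E_0[Z_n]\le\binom nM\Bigl(\int w\Bigr)^M\rho^{\,n-M}.
\]
Choose $c>0$ with $e^{cp}\rho<1$. Then $\sum_n e^{cpn}Z_n$ has finite expectation, so its terms tend to zero almost surely.
\qed

\subsection{Proof of Theorem~\ref{thm:ratio}}
\label{sec:proof-ratio}

Fix $\varepsilon>0$, and let $F$ be the complement in $\bar\Theta$ of the open set
$\{\theta\in\Theta:\dist(\theta,\Theta_0)<\varepsilon\}$.
Then $F$ is compact, and $f(\,\cdot\,;\theta^*)\ne f_0$ for every $\theta^*\in F$.
For $\theta^*\in\Theta$, this holds because $\theta^*\notin\Theta_0$.
For $\theta^*\notin\Theta$, at least one component has been dropped,
so $f(\,\cdot\,;\theta^*)$ either has mass less than one or belongs to $\scrg_{M-1}$.

Since $\sigma_{(1)}/\sigma_{(M)}\le q(\theta)$, Assumption~\ref{as:ratio} and Lemma~\ref{lem:moment} give
\[
 \sup_{\theta\in F\cap\Theta}\frac{g_n(\theta;\vr X)}{g_n(\theta_0;\vr X)}
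 \le e^{2n\epsilon_n}\sup_{\theta\in F\cap\Theta}\frac{q(\theta)^M\,l(\theta;\vr X)}{l(\theta_0;\vr X)}
 \longrightarrow0,\quad a.s.
\]
The ratio on the left is at least $a$ at $\hat\theta_{g_n}$.
So, almost surely, $\dist(\hat\theta_{g_n},\Theta_0)<\varepsilon$ for all large $n$.
Taking $\varepsilon=1,1/2,1/3,\dots$ finishes the proof.
\qed

\subsection{Proof of Theorem~\ref{thm:scale}}

In Assumption~\ref{as:scale}, use the bound $y^M$ for a component of smallest scale and the bound $1$ for the others.
Since $\sigma_{(1)}\le q(\theta)$, we get
\[
 \frac{s_n(\theta)}{s_n(\theta_0)}\le e^{(M+1)n\epsilon_n}\,q(\theta)^M .
\]
The argument of Section~\ref{sec:proof-ratio} now applies to $h_n$.
\qed

\section{Conclusion}
\label{sec:conclusion}

Both theorems follow from the estimate \eqref{eq:main}, in which no penalty appears.
The lemmas have two further consequences.

First, Lemma~\ref{lem:nearest} with $\eta=1$ and $f^{1}\le v_0$ shows that $q(\theta)^M l(\theta;\vr X)$ is bounded on $\Theta$
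as soon as $(\beta-1)(n-M)\ge M$.
Thus $g_n$ and $h_n$ are almost surely bounded for large $n$,
and any point at which they reach half their supremum is an estimator covered by the theorems.

Second, for the Euclidean distance both theorems hold without the hypothesis $f_0\notin\scrg_{M-1}$.
In Section~\ref{sec:proof-ratio}, take for $F$ the closure in $\bar\Theta$ of $\{\theta\in\Theta:\dist(\theta,\Theta_0)\ge\varepsilon\}$.
Suppose that points $\theta^{(k)}$ of this set converge to some $\theta^*$ with $f(\,\cdot\,;\theta^*)=f_0$ almost everywhere.
Then the dropped components of $\theta^*$ have weight zero.
Replacing their locations and scales by those of $\theta^{(k)}$ turns $\theta^*$ into a point of $\Theta_0$
whose distance from $\theta^{(k)}$ tends to zero, a contradiction.
So Lemma~\ref{lem:moment} applies to $F$, and the rest of the proof is unchanged.

\end{document}
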